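# The oracle complexity of hierarchical monotone variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many operator evaluations are needed to solve a monotone Lipschitz variational inequality over the solution set of another one. For normalized lower-level accuracy $\varepsilon$ and upper-level accuracy $\delta$, the answer is
$$\Theta\big(\min\{(\varepsilon\delta)^{-1},\varepsilon^{-2}\}+\delta^{-1}\big).$$
The best previous bound was $O((\varepsilon\delta)^{-1})$. We prove that it is optimal for $\delta\ge\varepsilon$, even for randomized algorithms and a linear selection criterion. For $\delta\ll\varepsilon$ we improve it with an adaptive penalty scheme. When the lower level is a convex–concave game, we obtain the nearly optimal bound $O((\varepsilon^{-1}+\delta^{-1})\log\log\delta^{-1})$.

## 1. Problem and results

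Let $X$ be a nonempty compact convex subset of a Euclidean space, with diameter at most $D$. Let $F$ and $H$ be monotone operators on $X$, with Lipschitz constants $L>0$ and $\ell\ge0$, and suppose $\|H\|\le M$ on $X$. The lower-level solution set
$$S=\{u\in X:\langle F(u),w-u\rangle\ge0\ \ \forall w\in X\}$$
is nonempty, compact and convex. The *hierarchical variational inequality* asks for a solution of the variational inequality of $H$ over $S$. For $H=\nabla f$, this is the equilibrium selection problem $\min_S f$.

The standard accuracy measures [4, 6] are the convex functions
$$\operatorname{Gap}(z)=\max_{w\in X}\langle F(w),z-w\rangle,\qquad \operatorname{Opt}(z)=\max_{u\in S}\langle H(u),z-u\rangle .$$
A point $z\in X$ is an *$(\varepsilon,\delta)$-solution* if $\operatorname{Gap}(z)\le\varepsilon$ and $\operatorname{Opt}(z)\le\delta$. The second requirement is one-sided, since $\operatorname{Opt}$ can be negative outside $S$.

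An algorithm knows $X$ and the constants. A query at $z\in X$ returns $(F(z),H(z))$. Let $N(\varepsilon,\delta)$ be the least number of queries that suffices, in every dimension and for every $X$, for a randomized algorithm to find an $(\varepsilon,\delta)$-solution of every instance with probability at least $1/2$.

### Previous results

- A single-level monotone problem can be solved with $O(1/\varepsilon)$ queries (Nemirovski [11]).
- Kaushik and Yousefian [2] obtained $O(\varepsilon^{-4})$ for equilibrium selection with $\delta=\varepsilon$. Lampariello, Priori and Sagratella [3] gave polynomial bounds for nested variational inequalities.
- Samadi and Yousefian [4] obtained $\operatorname{Gap}=O(K^{-b})$ and $\operatorname{Opt}\le O(K^{-(1-b)})$ after $K$ steps, for $0<b<1$. This corresponds to $O(1/(\varepsilon\delta))$ queries.
- The same trade-off appears in Alves, Chen and Fukuda [5], in Dvurechensky, Marschner, Shtern and Staudigl [6], and, for related residuals, in the accelerated method of Boţ, Chenchene and Hulett [8].
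- When both levels are convex minimization problems, Zhang, Chen, Xu and Zhang [9] avoid the trade-off and nearly match the single-level rates.

To my knowledge, it was open whether the trade-off is necessary for a monotone lower level, and no lower bound beyond the single-level ones was known.

### New results

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. If $\ell D\le M$, $0<\varepsilon\le c_0LD^2$ and $0<\delta\le c_0MD$, then, up to absolute constant factors,
$$N(\varepsilon,\delta)\asymp\frac{LD^2}{\varepsilon}\min\Big\{\frac{MD}{\delta},\frac{LD^2}{\varepsilon}\Big\}+\frac{\ell D^2}{\delta}.$$
The upper bound is attained deterministically. The first term is necessary even when $H$ is a known constant vector.

The condition $\ell D\le M$ is a normalization. It holds for the usual bound $M=\|H(x_0)\|+\ell D$, where $x_0\in X$.

In particular, selecting an equilibrium to accuracy $\varepsilon$ at both levels costs $\Theta(\varepsilon^{-2})$ queries, whereas finding one costs $O(\varepsilon^{-1})$. For $a,b>0$, the rates $\operatorname{Gap}=O(K^{-a})$ and $\operatorname{Opt}\le O(K^{-b})$ are attainable with a given budget $K$ exactly when
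$$a+b\le1,\qquad\text{or}\qquad a\le\tfrac12\ \text{ and }\ b\le1.$$

Theorem 1 rests on the next two results. The first improves the known pair of rates $(K^{-1/2},K^{-1/2})$ to $(K^{-1/2},K^{-1})$.

**Theorem 2.** Let $\ell>0$ and $K\ge4$. The algorithm of Section 3 uses $2K$ queries and returns $z\in X$ with
$$\operatorname{Gap}(z)\le\frac{24LD^2}{\sqrt K},\qquad \operatorname{Opt}(z)\le\frac{4\ell D^2}{K}.$$

**Theorem 3.** Let $K\ge512$. There are a ball $X$ of radius $2$, a constant operator $H$ of norm $1$, and a distribution on monotone $3$-Lipschitz operators $F$, each with a zero in $X$, with the following property. The output $z\in X$ of any randomized $K$-query algorithm satisfies
$$\operatorname{Gap}(z)\cdot\max\{\operatorname{Opt}(z),K^{-1/2}\}\ge\frac1{128K}$$
with probability at least $1-8K^2e^{-K/4}$.

Zero-sum games escape this lower bound.

**Theorem 4.** Suppose $X=X^1\times X^2$ and $F=(\nabla_1\mathcal L,-\nabla_2\mathcal L)$, where $\mathcal L$ is convex–concave. Let $0<\varepsilon\le LD^2$ and $0<\delta\le MD/4$. A deterministic algorithm finds an $(\varepsilon,\delta)$-solution, whose duality gap is also at most $\varepsilon$, using
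$$O\Big(\Big(\frac{LD^2}{\varepsilon}+\frac{\ell D^2}{\delta}\Big)\log\log\frac{MD}{\delta}\Big)$$
queries.

None of the upper bounds assumes an error bound, sharpness or a Lagrange multiplier. If $H=\nabla f$, they also hold with $f(z)-\min_Sf$ in place of $\operatorname{Opt}(z)$: replace monotonicity of $H$ by the gradient inequality in the proofs.

### Approach

Boţ and Csetnek [1] use the lower-level operator as a penalty in Tseng's method, and let its Fitzpatrick function replace the missing lower-level objective. For $B=F+N_X$ and $z\in X$, that function is
$$\varphi_B(z,p)=\max_{w\in X}\{\langle F(w),z-w\rangle+\langle w,p\rangle\},$$
so $\operatorname{Gap}=\varphi_B(\cdot,0)$.

We use their idea in three ways. For Theorem 2, we choose the penalty in their scheme adaptively, so that every averaged point lies in a small sublevel set of $\varphi_B(\cdot,0)$. For Theorem 3, we construct an operator whose Fitzpatrick function is large because of a point that the algorithm cannot find. For Theorem 4, the penalty is a computable majorant of $\varphi_B(\cdot,0)$.

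## 2. Tseng's inequality

Let $\Pi$ be the projection onto $X$. For a $\frac12$-Lipschitz operator $V$ and $x\in X$, a *Tseng step* [10] is
$$y=\Pi(x-V(x)),\qquad x^+=\Pi\big(y+V(x)-V(y)\big).$$
For every $u\in X$, it satisfies
$$2\langle V(y),y-u\rangle+\tfrac34\|x-y\|^2\le\|x-u\|^2-\|x^+-u\|^2.\tag{1}$$
Indeed, put $q=y+V(x)-V(y)$. The projection inequality for $y$ gives
$$2\langle V(y),y-u\rangle\le2\langle x-q,y-u\rangle=\|x-u\|^2-\|q-u\|^2+\|q-y\|^2-\|x-y\|^2 .$$
Now use $\|q-y\|\le\frac12\|x-y\|$ and $\|x^+-u\|\le\|q-u\|$.

Throughout, $\gamma=1/(4L)$.

**The known bound.** Take $K$ Tseng steps with $V=\gamma F+\lambda H$, where $\lambda=\min\{1/(4\ell),\gamma\varepsilon/(2MD)\}$. Let $\bar y$ be the average of the points $y$. Summing (1) and using monotonicity gives
$$\gamma\langle F(w),\bar y-w\rangle+\lambda\langle H(w),\bar y-w\rangle\le\frac{D^2}{2K}\qquad(w\in X).$$
The first term is nonnegative when $w\in S$. Hence $\operatorname{Gap}(\bar y)\le2LD^2/K+\varepsilon/2$ and $\operatorname{Opt}(\bar y)\le D^2/(2\lambda K)$. In the range of Theorem 1, this yields
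$$N(\varepsilon,\delta)=O\Big(\frac{LD^2}{\varepsilon}\cdot\frac{MD}{\delta}+\frac{\ell D^2}{\delta}\Big).\tag{2}$$

## 3. An adaptive penalty: proof of Theorem 2

Put $\bar\lambda=1/(4\ell)$ and $r=2D/\sqrt K\le D$. Start at any point of $X$. At the current point $x$, define
$$y(\lambda)=\Pi\big(x-\gamma F(x)-\lambda H(x)\big),\qquad p=y(0),$$
$$\mu(\lambda)=\max\Big\{\|y(\lambda)-x\|,\ \frac{\langle F(x),y(\lambda)-p\rangle}{3LD}\Big\}.$$
Choose $\lambda$ as follows.

- **(a)** If $\mu(0)\ge r$, take $\lambda=0$.
- **(b)** Otherwise, if $\mu(\bar\lambda)\le2r$, take $\lambda=\bar\lambda$.
- **(c)** Otherwise, take any $\lambda\in(0,\bar\lambda)$ with $r\le\mu(\lambda)\le2r$.

The function $\mu$ is continuous, so bisection finds the value in (c) in finitely many steps and without further queries.

Now take a Tseng step with the $\frac12$-Lipschitz operator $V=\gamma F+\lambda H$. After $K$ steps, with parameters $\lambda_k$ and intermediate points $y_k$, return
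$$z=\frac1\Lambda\sum_{k=1}^K\lambda_ky_k,\qquad \Lambda=\sum_{k=1}^K\lambda_k.$$
We show below that $\Lambda>0$. The counting argument is in the spirit of Polyak's switching method [12].

**Claim A.** If $\lambda>0$, then $y=y(\lambda)$ satisfies $\operatorname{Gap}(y)\le12LDr$.

*Proof.* Here $\|p-x\|<r$ and $\mu(\lambda)\le2r$. For $w\in X$, the projection inequality gives
$$\gamma\langle F(x),p-w\rangle\le\langle x-p,p-w\rangle\le rD.$$
By monotonicity,
$$\begin{aligned}\langle F(w),y-w\rangle&\le\langle F(y)-F(x),y-w\rangle+\langle F(x),y-p\rangle+\langle F(x),p-w\rangle\\&\le2LDr+6LDr+4LDr.\qquad\square\end{aligned}$$

**Claim B.** For $u\in S$, let $E=2\gamma\langle F(y),y-u\rangle+\frac34\|x-y\|^2$. Then $E\ge0$. If $\lambda<\bar\lambda$, then $E\ge r^2/2$.

*Proof.* For every $w\in X$ we have $\langle F(w),w-u\rangle\ge\langle F(u),w-u\rangle\ge0$. So both terms of $E$ are nonnegative.

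Suppose $\lambda<\bar\lambda$. If $\|x-y\|\ge r$, which includes case (a), we are done. Otherwise we are in case (c), with
$$\|x-y\|<r,\qquad\|x-p\|<r,\qquad\langle F(x),y-p\rangle\ge3LDr.$$
Therefore
$$\begin{aligned}\langle F(y),y-u\rangle={}&\langle F(y)-F(x),y-u\rangle+\langle F(x),y-p\rangle\\&+\langle F(x)-F(p),p-u\rangle+\langle F(p),p-u\rangle\ \ge\ LDr.\end{aligned}$$
Thus $E\ge Dr/2\ge r^2/2$. $\square$

Let $m$ be the number of steps with $\lambda_k<\bar\lambda$. Summing (1) and applying Claim B gives
$$2\sum_{k=1}^K\lambda_k\langle H(y_k),y_k-u\rangle\le D^2-\frac{mr^2}2=D^2\Big(1-\frac{2m}K\Big)\qquad(u\in S).$$
If $\Lambda=0$, then $m=K$ and this reads $0\le-D^2$. Hence $\Lambda>0$. Monotonicity of $H$ now gives
$$2\Lambda\operatorname{Opt}(z)\le D^2(1-2m/K).$$
If $m\ge K/2$, then $\operatorname{Opt}(z)\le0$. If $m<K/2$, then $\Lambda\ge K\bar\lambda/2$, so $\operatorname{Opt}(z)\le4\ell D^2/K$.

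Finally, Claim A and convexity give $\operatorname{Gap}(z)\le12LDr=24LD^2/\sqrt K$. ∎

## 4. The lower bound: proof of Theorem 3

The instance has a chain of hidden coordinates $x_n,x_{n-1},\dots,x_1$, revealed one per query, and one visible coordinate $t$. The upper level minimizes $t$. Until the end of the chain is found, the lower-level operator pushes $t$ upward.

Thresholding and randomly rotating a chain is a standard device [13, 14]. The new ingredients are the coupling to $t$ and the weights of the chain.

### 4.1 The operator

Set $n=2K\ge1024$, $\eta=n^{-1/2}$ and $\zeta=n^{-3}$. Define
$$\alpha_j=\sqrt{\frac{j}{2(j+1)}},\qquad\beta_j=\sqrt{\frac{j+2}{2(j+1)}},\qquad\rho_j=2\alpha_j\beta_{j+1}=\sqrt{\frac{j(j+3)}{(j+1)(j+2)}}<1.$$
Define $\xi,\omega\in\mathbb R^n$ by
$$\xi_j=\eta\sqrt{\frac j{j+2}},\qquad\omega_j=\frac1{\sqrt{j(j+2)}}.$$
Then $\|\xi\|\le1$, $\|\omega\|\le1$, and
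$$\alpha_j^2+\beta_j^2=1,\qquad\rho_j\xi_{j+1}=\xi_j,\qquad\rho_j\omega_{j+1}=\frac j{j+1}\,\omega_j.\tag{3}$$

Let $\phi(s)=\operatorname{sign}(s)\max\{|s|-\zeta,0\}$. This function is $1$-Lipschitz, vanishes on $[-\zeta,\zeta]$, and satisfies $|\phi(s)-s|\le\zeta$. Put
$$T(x)=\big(\rho_1\phi(x_2),\dots,\rho_{n-1}\phi(x_n),\ \xi_n\big).$$
Back substitution gives a fixed point $x^*$ of $T$. By (3) and downward induction,
$$0\le x_j^*\le\xi_j,\qquad\xi_j-x_j^*\le(n-j)\zeta.\tag{4}$$
Finally, define
$$s(x)=\sqrt3\,\big(\phi(x_1^*)-\phi(x_1)\big),\qquad g(s,t)=\min_{0\le b\le1}\,(b^2t-bs),$$
$$F_\circ(x,t)=\big(x-T(x),\ g(s(x),t)\big).$$

**Lemma 5.** The operator $F_\circ$ is monotone and $3$-Lipschitz on $\mathbb R^{n+1}$, and $F_\circ(x^*,0)=0$.

*Proof.* The last assertion is immediate. The map $x\mapsto x-T(x)$ is $2$-Lipschitz. Since $g$ is $1$-Lipschitz in each argument, the last component is also $2$-Lipschitz. So $F_\circ$ is $\sqrt8$-Lipschitz.

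Take $(x,t)$ and $(x',t')$ with $t\ge t'$. Write $h_j=|x_j-x_j'|$, $s=s(x)$ and $s'=s(x')$. By (3) and $\beta_1^2=3/4$,
$$\begin{aligned}\langle x-T(x)-x'+T(x'),x-x'\rangle&\ge\sum_{j\le n}h_j^2-\sum_{j<n}\rho_jh_jh_{j+1}\\&=\tfrac34h_1^2+\sum_{j<n}(\alpha_jh_j-\beta_{j+1}h_{j+1})^2+\alpha_n^2h_n^2\\&\ge\tfrac14(s-s')^2.\end{aligned}$$
If $b$ attains the minimum defining $g(s,t)$, then
$$g(s,t)-g(s',t')\ge b^2(t-t')-b(s-s').$$
Multiply this by $t-t'\ge0$ and add it to the preceding inequality. We obtain
$$\langle F_\circ(x,t)-F_\circ(x',t'),(x-x',t-t')\rangle\ge\big(\tfrac12(s-s')-b(t-t')\big)^2\ge0.\qquad\square$$

Let $d=n^7+n$. Let $U$ be a uniformly random $d\times n$ matrix with orthonormal columns $U_1,\dots,U_n$. The instance is
$$X=\{(v,t)\in\mathbb R^d\times\mathbb R:\|(v,t)\|\le2\},\qquad H\equiv(0,1),$$
$$F(v,t)=\big(v-UT(U^{\top}v),\ g(s(U^{\top}v),t)\big).$$
In suitable orthonormal coordinates, $F$ is the direct sum of $F_\circ$ and an identity map. It is therefore monotone and $3$-Lipschitz. It vanishes at $(Ux^*,0)\in X$. That point belongs to $S$, so
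$$\operatorname{Opt}(v,t)\ge t.\tag{5}$$

### 4.2 Half of the chain stays hidden

**Lemma 6.** With probability at least $1-2n^2e^{-n/8}$, the output $(v,t)$ of a $K$-query algorithm satisfies $|\langle U_j,v\rangle|\le\zeta$ for all $j\le K$.

*Proof.* Condition on the algorithm's random seed. For $k\le K$, obtain $F^{(k)}$ from $F$ by replacing $\phi(\langle U_j,v\rangle)$ with $0$ for every $j\le n-k+1$. Then $F^{(k)}$ depends on $U$ only through $U_{n-k+1},\dots,U_n$.

Simulate the algorithm, answering its $k$-th query with $F^{(k)}$. Denote the simulated queries by $(v_k,t_k)$ for $k\le K$, and the simulated output by $(v_{K+1},t_{K+1})$.

The vector $v_k$ depends only on the $k-1$ columns with index greater than $n-k+1$. Given those columns, each $U_j$ with $j\le n-k+1$ is uniform on the unit sphere of a subspace of dimension at least $n^7$. Since $\|v_k\|\le2$, the spherical cap bound gives
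$$\Pr\big(|\langle U_j,v_k\rangle|>\zeta\big)\le2\exp(-n^7\zeta^2/8)=2e^{-n/8}.$$
There are at most $n^2$ such pairs $(j,k)$.

If none of these events occurs, then $F^{(k)}(v_k,t_k)=F(v_k,t_k)$ for all $k\le K$. By induction, the real and simulated runs coincide. The case $k=K+1$ gives the claim, because $n-K=K$. $\square$

### 4.3 A hidden point makes the gap large

**Lemma 7.** Let $z=(v,t)\in X$ and $x=U^{\top}v$. Suppose $|x_j|\le\zeta$ for all $j\le K$. Then, with $\tau=\max\{t,\eta\}$,
$$\operatorname{Gap}(z)\ge\frac1{64n\tau}.$$

*Proof.* Put $a=\eta/(4\tau)\le1/4$, and consider the test point
$$w=\big(U(\xi-a\omega),\ \tfrac12\big)\in X.$$
Define $c\in\mathbb R^n$ by $c_j=\omega_j/(j+1)$ for $j<n$, and $c_n=\omega_n$.

By (3), each coordinate of $(\xi-a\omega)-T(\xi-a\omega)$ is within $\zeta$ of the corresponding coordinate of $-ac$. By (4) and $\sqrt3\,\omega_1=1$,
$$|s(\xi-a\omega)-a|\le\sqrt3(n+1)\zeta.$$
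Also $g(a,\frac12)=-a^2/2$. Consequently,
$$\big\|F(w)-(-aUc,-a^2/2)\big\|\le\big(\sqrt n+\sqrt3(n+1)\big)\zeta\le2n^{-2}.$$
Since $\|z-w\|\le4$, we obtain
$$\operatorname{Gap}(z)\ge\langle F(w),z-w\rangle\ge a\langle c,\xi-x\rangle-a^2\Big(\langle c,\omega\rangle-\frac14\Big)-\frac{a^2t}2-\frac8{n^2}.\tag{6}$$

Two of the inner products are telescoping sums:
$$\langle c,\xi\rangle=\eta\Big(\sum_{j<n}\frac1{(j+1)(j+2)}+\frac1{n+2}\Big)=\frac\eta2-\frac{\eta}{(n+1)(n+2)},$$
$$\langle c,\omega\rangle=\sum_{j<n}\frac1{j(j+1)(j+2)}+\frac1{n(n+2)}=\frac14+\frac1{2(n+1)(n+2)}.$$
For the third, note that $c_j\le1/(j(j+1))$ for $j<n$, and $c_n\le1/n$. Thus
$$\sum_{j\le K}c_j\le1,\qquad\sum_{j>K}c_j^2\le\frac1{3K^3}+\frac1{n^2}\le\frac2{n^2}.$$
As $\|x\|\le2$, it follows that $\langle c,x\rangle\le\zeta+2\sqrt2/n\le3/n$.

The first two terms on the right of (6) therefore sum to at least $a(\eta/2-4/n)\ge a\eta/4$. Hence
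$$\operatorname{Gap}(z)\ge\frac{a\eta}4-\frac{a^2\tau}2-\frac8{n^2}=\frac1{32n\tau}-\frac8{n^2}\ge\frac1{64n\tau}.$$
The last step uses $\tau\le2$ and $n\ge1024$. $\square$

By (5), $\tau\le\max\{\operatorname{Opt}(z),K^{-1/2}\}$. Lemmas 6 and 7, with $n=2K$, prove Theorem 3. ∎

**Remarks.**

1. For $z\in X$,
$$\operatorname{Gap}(z)\le\max_{w\in X}\langle F(z),z-w\rangle\le D\operatorname{dist}(0,F(z)+N_X(z)).$$
So the lower bound also applies to the strong gap and to the residual.
2. For deterministic algorithms, $d=2n$ suffices, and queries outside $X$ may be allowed. In Lemma 6, choose $U_{n-k+1}$ orthogonal to $v_1,\dots,v_k$ and to the columns already chosen. Then choose the remaining columns orthogonal to all queries and to the output.

## 5. Proof of Theorem 1

Write $P=LD^2/\varepsilon$, $Q=MD/\delta$ and $R=\ell D^2/\delta$.

**Upper bound.** Estimate (2) gives $N=O(PQ+R)$, and Theorem 2 gives $N=O(P^2+R)$. If $\ell=0$, apply Theorem 2 with the Lipschitz bound $\delta/D^2$ for $H$.

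**The first term of the lower bound.** Apply Theorem 3 with $K=\max\{N,512\}$. Rescale the instance to
$$\tilde X=\tfrac D4X,\qquad\tilde F(z)=\tfrac{LD}{12}F(4z/D),\qquad\tilde H=MH.$$
This instance is admissible. The rescaling multiplies $\operatorname{Gap}$ by $LD^2/48$ and $\operatorname{Opt}$ by $MD/4$.

The exceptional probability in Theorem 3 is less than $1/2$. So, with positive probability, the algorithm succeeds and the inequality of Theorem 3 holds. Therefore
$$\frac{48}P\max\Big\{\frac4Q,\frac1{\sqrt K}\Big\}\ge\frac1{128K},$$
which implies $K\ge6144^{-2}P\min\{P,Q\}$. Since $P,Q\ge1/c_0$, this exceeds $512$ when $c_0$ is small enough. Then $N=K$, and the first term follows.

**The second term.** Keep $\tilde X$, take the lower-level operator to be zero, and take the upper-level operator to be $\frac{\ell D}{12}F(4z/D)$. This operator is monotone and $\ell$-Lipschitz, and it has a zero in $\tilde X$. Its norm is therefore at most $\ell D\le M$.

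Now $S=\tilde X$, so the new $\operatorname{Opt}$ equals $\ell D^2/48$ times the $\operatorname{Gap}$ of Section 4. By Lemmas 6 and 7 with $K=N$ and $\tau\le2$, that gap is at least $1/(256N)$ with probability greater than $1/2$. Hence $N\ge R/12288$. ∎

## 6. Zero-sum games: proof of Theorem 4

For $z=(z^1,z^2)$ and $w=(w^1,w^2)$, put
$$\Phi(z,w)=\mathcal L(z^1,w^2)-\mathcal L(w^1,z^2),\qquad G(z)=\max_{w\in X}\Phi(z,w).$$
The function $\Phi$ is convex–concave and antisymmetric, and $G$ is the duality gap. Convexity gives $\Phi(z,w)\ge\langle F(w),z-w\rangle$. It follows that
$$0\le\operatorname{Gap}\le G,\qquad\Phi(u,w)=-\Phi(w,u)\le0\quad(u\in S,\ w\in X).$$
The operator $W=(\nabla_z\Phi,-\nabla_w\Phi)$ is a coordinate permutation of $(F(z^1,w^2),F(w^1,z^2))$. So it is $L$-Lipschitz and costs two queries.

Set
$$K=\Big\lceil\max\Big\{\frac{20LD^2}\varepsilon,\frac{4\ell D^2}\delta\Big\}\Big\rceil,\qquad\kappa=\frac{4LD^2}K,\qquad J=\Big\lceil\log_2\frac{MD}\delta\Big\rceil,\qquad\sigma_j=2^{-j}\frac\kappa\delta.$$
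Then $5\kappa\le\varepsilon$, $\sigma_j\ell\le L$ for $0\le j\le J$, and $\sigma_JMD\le\kappa$.

**Step 1: one penalized problem.** Fix $j$. Take $K$ Tseng steps on $X\times X$ with the $\frac12$-Lipschitz operator
$$V(z,w)=\gamma\big(W(z,w)+(\sigma_jH(z),0)\big).$$
Let $(z_k,w_k)$ be the intermediate points, and let $\bar z_j$ be the average of the $z_k$. The squared diameter of $X\times X$ is at most $2D^2$. So (1) and convexity–concavity give
$$\frac1K\sum_{k=1}^K\big[\sigma_j\langle H(z_k),z_k-u\rangle+\Phi(z_k,w)-\Phi(u,w_k)\big]\le\kappa\qquad(u,w\in X).$$
For $u\in S$, drop the nonnegative terms $-\Phi(u,w_k)$. Apply monotonicity of $H$ and Jensen's inequality, and maximize separately over $u\in S$ and $w\in X$. This yields
$$\sigma_j\operatorname{Opt}(\bar z_j)+G(\bar z_j)\le\kappa.\tag{7}$$

**Step 2: estimating $G$.** With $O(K)$ further queries, we compute a number $\hat G_j$ such that
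$$\hat G_j\le G(\bar z_j)\le\hat G_j+\kappa.\tag{8}$$
Take $K$ Tseng steps on $X$ with $V=-\gamma\nabla_w\Phi(\bar z_j,\cdot)$. By (1) and concavity, the average $\bar w$ of the intermediate points satisfies $\Phi(\bar z_j,\bar w)\ge G(\bar z_j)-\kappa/2$.

The function $\psi(s)=\Phi(\bar z_j,\bar z_j+s(\bar w-\bar z_j))$ is concave on $[0,1]$, vanishes at $0$, and has an $LD^2$-Lipschitz derivative. Therefore
$$\hat G_j:=\frac1K\sum_{i=1}^K\psi'(i/K)\in[\psi(1)-\kappa/4,\ \psi(1)].$$
This proves (8), using only values of $F$.

**Step 3: bisection and mixing.** Call $j$ *high* if $\hat G_j>2\kappa$, and *low* otherwise. Since $\operatorname{Opt}\ge-MD$, (7) and (8) show that $J$ is low.

If $0$ is low, return $\bar z_0$. It satisfies $G(\bar z_0)\le3\kappa$ and $\operatorname{Opt}(\bar z_0)\le\kappa/\sigma_0=\delta$.

Otherwise, bisect $\{0,\dots,J\}$, keeping a high left endpoint and a low right endpoint. (Carmon and Hinder [15] use a similar logarithmic-scale bisection to tune step sizes.) After $O(\log J)$ executions of Steps 1 and 2, we have a high index $j$ such that $j+1$ is low. Return
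$$z=\theta\bar z_j+(1-\theta)\bar z_{j+1},\qquad\theta=\frac{2\kappa}{\hat G_j+\kappa}\in(0,1).$$
By (7), (8), convexity and $\sigma_j=2\sigma_{j+1}$,
$$\sigma_j\operatorname{Opt}(z)\le\theta(\kappa-\hat G_j)+(1-\theta)\,2\kappa=0,$$
$$G(z)\le\theta(\hat G_j+\kappa)+3\kappa=5\kappa\le\varepsilon.$$
The total cost is $O(K\log J)$ queries. ∎

For deterministic algorithms and the duality gap, Theorem 4 is optimal up to the $\log\log$ factor in the range of Theorem 1. Solving the game alone requires $\Omega(LD^2/\varepsilon)$ queries [16], and the instance with zero lower level in Section 5 requires $\Omega(\ell D^2/\delta)$. I do not know whether the $\log\log$ factor can be removed.
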